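\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rig}{rig}

\begin{document}

\title{\bf Rigidity of bispectral pencils and the Bochner--Krall problem for biorthogonal rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}\noindent
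Polynomials that solve one generalized eigenvalue problem for differential operators and another for band matrices are shown to be governed by a differential equation that is rigid in the sense of Katz, whatever the orders and bandwidths. This is used to determine all biorthogonal rational functions of type $R_{II}$ that satisfy a differential generalized eigenvalue problem of any order.
\end{abstract}
\bigskip
\hrule

\section{Introduction}

In 1938 Krall \cite{Krall} asked which orthogonal polynomials are eigenfunctions of a differential operator of finite order. The question was recently settled by Castillo and Shapiro \cite{CS}. On the unit circle the same question yields only the Lebesgue measure \cite{GV}, \cite{BM}. In particular it misses the circular counterparts of the Jacobi polynomials, namely Askey's biorthogonal polynomials \cite{Askey}, \cite{HvR}
\begin{equation}
P_n(z;\alpha,\beta)=\frac{(\beta)_n}{(\alpha+1)_n}\;{}_2F_1\left({-n,\ \alpha+1\atop 1-\beta-n};z\right).
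\end{equation}
Vinet and Zhedanov \cite{VZ} explained the kinship between the two families through the meta-Jacobi algebra, which is generated by $z$ and
\begin{equation}\label{meta}
\mathcal L=(z-1)\partial+\alpha+1,\qquad \mathcal M=z(z-1)\partial^2+[(\alpha+2)z+\beta-1]\partial .
\end{equation}
The Jacobi polynomials diagonalize $\mathcal M$, while the Askey polynomials solve the generalized eigenvalue problem (GEVP) $\mathcal MP_n=n\mathcal LP_n$. Their recurrence relation is a GEVP as well. Tridiagonal GEVPs in the degree lead in general to biorthogonal rational functions of type $R_{II}$ \cite{IM}, \cite{Zh}, and the proposal made in \cite{VZ} to extend the Askey scheme to such functions has been developed family by family \cite{TVZ}, \cite{Racah}, \cite{trio}.

We address the inverse problem. Which sequences with a recurrence of GEVP type satisfy
\begin{equation}\label{GEVP}
M\psi_n=\lambda_nL\psi_n
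\end{equation}
for \emph{some} differential operators $L$ and $M$, and why are the known examples all of hypergeometric nature? For $L=1$, three-term recurrences are treated in \cite{CS} and longer ones are studied in \cite{HST}, \cite{Castillo}. For general $L$ we know of examples only, such as the Askey polynomials and the partial sums of hypergeometric series \cite{Zag}.

We give two answers. The first (Theorem \ref{rigid}) concerns polynomials and allows arbitrary orders and recurrences of arbitrary length. It attaches an irreducible differential equation to every bispectral sequence and asserts that this equation is \emph{rigid}: like that of Gauss, it has no accessory parameters. By the theorem of Katz, Deligne and Arinkin \cite{Katz}, \cite{Ar2}, it is therefore built from a first order equation by twists, M\"obius maps and Laplace transforms.

The second (Theorem \ref{list}) is a complete list of the $R_{II}$ systems that satisfy \eqref{GEVP}. There are four families. Two come from the operators \eqref{meta} and their confluent forms, on the line and on the circle, with point masses allowed where an exponent of the weight is a non-negative integer. The other two have no counterpart on the line. They come from rows of Pad\'e tables, including every row for every series ${}_pF_q$.

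Several ingredients are borrowed. The eventual rationality of the coefficients in the degree is also the starting point of \cite{CS}. Trading operators in the variable for operators in the degree is standard in bispectral theory \cite{Wilson}, \cite{BHY}, and the role of the adjoint pencil is taken from \cite{Zh}, \cite{VZ}. The new step is to read the Lagrange identity behind biorthogonality in cohomology. It says that the product of a solution and of an adjoint solution is a derivative. The recurrence supplies so many such products that the cohomology group carrying the accessory parameters must vanish.

The paper is laid out as follows. Section \ref{s2} constructs the differential equation of a bispectral sequence, and Section \ref{s3} proves that it is rigid. The classification is carried out in Section \ref{s4}, and Section \ref{s5} concludes. Two verifications are placed in appendices.

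\section{The differential module of a bispectral sequence}\label{s2}

Let $\partial=d/dz$ and $\cD=\C(z)[\partial]$.

\begin{defi}
A linearly independent sequence $(\psi_n)$ of rational functions \emph{satisfies a differential GEVP} if \eqref{GEVP} holds for all large $n$, with $\lambda_n\in\C$ and with $L,M\in\cD$ linearly independent over $\C$. A sequence of monic polynomials $P_n$ of degree $n$ is \emph{bispectral} if it satisfies a differential GEVP and if, for some fixed $h$ and all large $n$, there is a non-trivial relation
\begin{equation}\label{band}
\sum_{|j|\le h}a_{n,j}P_{n+j}=z\sum_{|j|\le h}b_{n,j}P_{n+j},\qquad a_{n,j},b_{n,j}\in\C .
\end{equation}
\end{defi}

Asking \eqref{GEVP} for all $n$ would make no difference, since $L$ and $M$ may be multiplied on the left by an operator that kills finitely many given functions.

\subsection{The wave function}

Let $\nu$ be an indeterminate, $k=\C(\nu)$ and $\cF=z^\nu k((z^{-1}))$. The degree of a Laurent series in $z^{-1}$ is its highest exponent.

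\begin{prop}\label{wave}
Suppose that $\psi_n=z^{d_n}(1+O(z^{-1}))$ satisfies a differential GEVP and that $d_n\to\infty$. There is a non-constant $\lambda\in k$ with $\lambda_n=\lambda(d_n)$ for large $n$, and a unique series $\Phi=z^\nu(1+\sum_{j\ge1}p_jz^{-j})\in\cF$ with $M\Phi=\lambda L\Phi$. For each $j$, the coefficient of $z^{d_n-j}$ in $\psi_n$ is $p_j(d_n)$ for all large $n$.
\end{prop}

To see this, write $Lz^s=\sum_{j\ge0}l_j(s)z^{s+d-j}$ and $Mz^s=\sum_{j\ge0}m_j(s)z^{s+d-j}$, where the polynomials $l_0,m_0$ are not both zero. The leading terms give $m_0(d_n)=\lambda_nl_0(d_n)$, so $l_0\neq0$, and we put $\lambda=m_0/l_0$. If $\lambda$ were constant, the non-zero operator $M-\lambda L$ would have an infinite-dimensional kernel. The lower coefficients of $\Phi$ and of $\psi_n$ obey the same triangular recursion. Its $j$-th step is a division by $l_0(\nu-j)(\lambda(\nu-j)-\lambda(\nu))\neq0$, and the proposition follows.

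Until the end of Section \ref{s3}, $(P_n)$ is bispectral and $d_n=n$. We say that $\Phi$ \emph{interpolates} $P_n$. A linear relation over $k(z)$ between shifts and derivatives of $P_n$ passes to $\Phi$. Conversely, a relation for $\Phi$ holds for $P_n$ up to an error $E_n$ with $\deg E_n-n\to-\infty$.

\subsection{Two skew fields}

Let $T$ be the shift $\nu\mapsto\nu+1$, so that $Tz^\nu=z\cdot z^\nu$, and let $\cA=k[T,T^{-1}]$. The Ore domains $\cA$ and $\cD$ act on $\cF$, and the two actions commute. Non-zero elements of either ring act bijectively, as one sees by solving term by term. Hence their skew fields of fractions $\bA$ and $\bD$ act on $\cF$ and commute.

The series $T^j\Phi$, $zT^j\Phi$ with $|j|\le h$ are dependent over $k$. Otherwise some finite minor of their coefficients would be non-zero, and its values at large $n$ would contradict \eqref{band}. With $\Lambda=L^{-1}M$ we thus have
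\begin{equation}\label{two}
z\Phi\in\bA\Phi,\qquad \Lambda\Phi=\lambda\Phi .
\end{equation}

\begin{prop}\label{skew}
The space $\bA\Phi$ is stable under $\bD$.
\end{prop}

Indeed, $\mathbb F=\{X\in\bD: X\Phi\in\bA\Phi\}$ is a skew subfield of $\bD$, because $X\Phi=a\Phi$ and $Y\Phi=b\Phi$ give $XY\Phi=ba\Phi$ and $X^{-1}\Phi=a^{-1}\Phi$. It contains $\C(z)$ and $\Lambda$, and $\Lambda\notin\C(z)$ since $\lambda$ is not constant. Write $\Lambda L_1-M_1=0$ with $L_1,M_1\in\cD$ and $L_1\ne0$. This is a non-trivial relation $\sum_jf_j\partial^j=0$ with $f_j\in\mathbb F$. Take a monic one of least degree $m\geq1$. Its commutator with $z$ has smaller degree, so $[f_{m-1},z]+m=0$. Then $f_{m-1}+m\partial$ commutes with $z$, and expanding it in powers of $\partial^{-1}$ shows that it lies in $\C(z)$. Hence $\partial\in\mathbb F$ and $\mathbb F=\bD$.

\subsection{The core}

A differential module over $k(z)$ is a finite-dimensional vector space with a compatible action of $\partial$. Let $e(N)$ be the multiplicity of $\cF$ as a composition factor of the completion $\hat N_\infty=N\otimes k((z^{-1}))$. It is additive in exact sequences, and $e(N)\ge1$ if $0\ne N\subset\cF$.

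Let $\mathcal Q=k(z)[\partial]/k(z)[\partial](M-\lambda L)$. Then $e(\mathcal Q)$ is the number of roots in $\nu+\mathbb Z$ of the indicial polynomial $l_0(s)(\lambda(s)-\lambda(\nu))$. The only one is the simple root $s=\nu$. Hence $e(\mathcal Q)=1$, and also $e(W)=1$ for the quotient $W=k(z)[\partial]\Phi\subset\cF$. It follows that $W$ has exactly one simple submodule.

\begin{defi}
The \emph{core} of $(P_n)$ is the unique simple submodule $V$ of $k(z)[\partial]\Phi$. Its dimension $r$ over $k(z)$ is called the rank.
\end{defi}

Thus $V$ is the irreducible factor of $M-\lambda L$ that carries the exponent $\nu$ at infinity. It remains simple over the algebraic closure $\bar k$, since its simple constituents there are Galois conjugate and $e(V)=1$.

\begin{prop}\label{core}
One has $TV=V$ and $V\cap\cA\Phi\ne0$. If $0\neq\psi\in V\cap\bA\Phi$, any $r$ consecutive shifts $T^j\psi$ form a basis of $V$.
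\end{prop}

By Proposition \ref{skew}, clearing denominators in an element of $V$ gives $0\ne\psi\in V\cap\bA\Phi$. Each simple module $T^jV$ has a single embedding in $\cF$ up to scalars. So two of them are either equal or non-isomorphic, and the sum of the distinct ones is direct. Since $z\psi\in\bA\psi$, there is a non-trivial relation $\sum_i(a_i-zb_i)T^i\psi=0$ over $k$. Let $j$ be the largest index with $b_j\ne0$; then $a_i=0$ for $i>j+1$. The terms with $T^iV=T^jV$ sum to zero by themselves. If $TV\ne V$, the index $j+1$ is not among them and the leading term of $zb_jT^j\psi$ cannot cancel. Hence $TV=V$, and a non-zero multiple $a\psi$ with $a\in\cA$ lies in $V\cap\cA\Phi$.

For the last assertion, choose $0\ne\psi_0\in\cA\psi$ such that $V_0=k(z)\cA\psi_0$ has least dimension. There is $0\ne a\in\cA$ with $a\partial\psi_0\in\cA\psi_0$. The shifts of $a\psi_0$ still span $V_0$, and their derivatives lie in $V_0$. So $V_0$ is stable under $\partial$ and equals $V$. Finally, once the span of $\psi,T\psi,\dots$ stops growing it is stable under $T^{\pm1}$, so this happens exactly at dimension $r$.

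\subsection{The adjoint problem}

Let $\cF^*=z^{-\nu}k((z^{-1}))$ and let $\Res$ denote the coefficient of $z^{-1}$. A triangular system defines a unique $\Phi^*=z^{-\nu-1}(1+\cdots)\in\cF^*$ with
\begin{equation}\label{dual}
\Res\,(T^i\Phi^*\cdot T^j\Phi)=\delta_{ij}.
\end{equation}
Write $X^t$ for the formal adjoint of $X\in\bD$. Pairing with all $T^j\Phi$ shows that $\Lambda^t\Phi^*=\lambda\Phi^*$. In other words
\begin{equation}\label{chi}
\Phi^*=L^t\chi,\qquad M^t\chi=\lambda L^t\chi,\qquad\chi\in\cF^* .
\end{equation}
In the same way, if $z\Phi=Z\Phi$ with $Z=\sum_jc_jT^j\in\bA\subset k((T^{-1}))$, then $z\Phi^*=\sum_jT^{-j}c_j\Phi^*$. The map $\sum c_jT^j\mapsto\sum T^{-j}c_j$ is an anti-isomorphism from $k((T^{-1}))$ to $k((T))$ that preserves $\cA$. Hence $z\Phi^*\in\bA\Phi^*$.

So $\Phi^*$ satisfies the analogue of \eqref{two}, and by \eqref{chi} it generates a subquotient of the dual module $\mathcal Q^\vee$. The preceding arguments apply with $-\nu$ in place of $\nu$. They give a core $V^*\subset\cF^*$ for which Propositions \ref{skew} and \ref{core} hold. It is the only composition factor of $\mathcal Q^\vee$ with exponent $-\nu$ at infinity, whence
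\begin{equation}
V^*\simeq V^\vee .
\end{equation}

\section{Rigidity}\label{s3}

\subsection{The index of rigidity}

We recall two facts about a differential module $N$ over $\Omega(z)$, where $\Omega$ is algebraically closed of characteristic zero.

First, by the Levelt--Turrittin theorem \cite[Ch.~3]{vdPS}, the completion $\hat N_p$ at $p\in\mathbb P^1(\Omega)$ is a direct sum of indecomposable \emph{blocks}. Let $t$ be a local parameter. A block is determined by its exponential part (a polynomial in some $t^{-1/d}$ without constant term, up to conjugation), its exponent (an element of $\Omega$ modulo $\frac1d\mathbb Z$) and the size of a Jordan cell. There is no non-zero morphism between blocks with different exponential parts or exponents. The irregularity $\irr_pN$ is the sum of the pole orders of the exponential parts, with multiplicities. We call $p$ \emph{singular} if $\hat N_p$ is not trivial.

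Second, let $h^0$ denote the dimension of the kernel of $\partial$, and put
\begin{equation}
\delta_p(N)=\dim N+\irr_pN-h^0(\hat N_p),\qquad
H^1_{\rm mid}(N)=\ker\Big(N/\partial N\to\prod_p\hat N_p/\partial\hat N_p\Big).
\end{equation}
The Euler--Poincar\'e formula for the middle extension of $N$ \cite[\S4]{BE}, \cite[\S4]{Ar1} reads
\begin{equation}\label{EP}
h^0(N)-\dim H^1_{\rm mid}(N)+h^0(N^\vee)=2\dim N-\sum_p\delta_p(N).
\end{equation}
The index of rigidity of a simple module $V$ of dimension $r$ is $\rig V=2r^2-\sum_p\delta_p(\End V)$. By \eqref{EP} it is at most $2$. It equals $2$ exactly when $V$ is \emph{rigid}, that is, determined up to isomorphism by its completions \cite{Katz}, \cite{BE}.

We view the core over $\bar k$ and call a block \emph{moving} if its exponent is not in $\C$. The module $\cF$ occurs once in $\hat V_\infty$, as a moving block $\ell$.

\begin{thm}\label{rigid}
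The core of a bispectral sequence is irreducible and rigid. Its singular points and exponential parts do not depend on $\nu$, and it has exactly two moving blocks.
\end{thm}

The proof occupies the rest of this section. Let $\mu$ be a second indeterminate and $\Omega$ an algebraic closure of $\C(\mu,\nu)$. A subscript $\mu$ means that $\nu$ is replaced by $\mu$. Tensor products are taken after extension of scalars to $\Omega(z)$. We set
\begin{equation}
\cH=V^*_\mu\otimes V\simeq\operatorname{Hom}(V_\mu,V).
\end{equation}

\subsection{Products of solutions are derivatives}

Observe first that if $N$ is defined over $\C(\mu,z)$ and $U\subset\cF$ is a differential module, then
\begin{equation}\label{nohor}
h^0(N\otimes U)=0.
\end{equation}
Otherwise there would be a non-zero morphism $N^\vee\to z^\nu\Omega((z^{-1}))$, whereas the exponents of $N^\vee$ are algebraic over $\C(\mu)$. The same holds with $\cF^*$ in place of $\cF$, and with $\mu$ and $\nu$ exchanged. In particular $h^0(\cH)=h^0(\cH^\vee)=0$.

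\begin{prop}\label{Lommel}
If $\phi\in V^*\cap\cA\Phi^*$ and $\psi\in V\cap\cA\Phi$, then $\phi_\mu\otimes\psi\in\partial\cH$.
\end{prop}

To prove this, take differential modules $V\subset U\subset\cF$ and $V^*\subset U^*\subset\cF^*$ containing the finitely many shifts of $\Phi$ and $\chi$ that are needed. Put $y=T^j\Phi$ and $x=(T^i\chi)_\mu$. Modulo derivatives in $U^*_\mu\otimes U$,
\begin{equation}
\lambda(\nu+j)\,L^tx\otimes y\equiv x\otimes My\equiv M^tx\otimes y=\lambda(\mu+i)\,L^tx\otimes y .
\end{equation}
Hence $(T^i\Phi^*)_\mu\otimes T^j\Phi\equiv0$, and by bilinearity $\phi_\mu\otimes\psi=\partial\eta$ with $\eta\in U^*_\mu\otimes U$. The image of $\eta$ in $(U^*/V^*)_\mu\otimes U$ is killed by $\partial$, so it vanishes by \eqref{nohor}. The same then applies to its image in $V^*_\mu\otimes(U/V)$. Thus $\eta\in\cH$.

\subsection{From local to global primitives}

We now use the recurrence to show that these products exhaust $H^1_{\rm mid}(\cH)$. Fix non-zero $\phi$ and $\psi$ as in Proposition \ref{Lommel}.

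Let $\cE_{i,j}$ be the sheaf on $\mathbb P^1_k$ generated inside $V$ by $T^i\psi,\dots,T^j\psi$. For $j-i\ge r-1$ it is a globally generated vector bundle of rank $r$. So $H^1$ vanishes for it and for every coherent subsheaf of $V$ that contains it. For $j-i\ge r$ this applies to $\cE_{i,j}\cap\cE_{i+1,j+1}\supset\cE_{i+1,j}$, and therefore
\begin{equation}
H^0(\cE_{i,j+1})=H^0(\cE_{i,j})+H^0(\cE_{i+1,j+1}).
\end{equation}
All these sections are thus sums of shifts of elements of $H^0(\cE_{0,r})$. The latter space is finite-dimensional and lies in $k[z]\cA\psi$. Consequently there is an integer $d$ such that
\begin{equation}\label{uniform}
H^0(\cE_{i,j})\subset\sum_{s=0}^dz^s\cA\psi\qquad\text{for all }i\le j .
\end{equation}
Since $z^s\phi\in\bA\phi$, there is $0\ne a\in\cA$ with $z^sa\phi\in\cA\phi$ for $0\le s\le d$. The elements $e_l=(T^la\phi)_\mu$, $0\le l<r$, form a basis of $V^*_\mu$. Consider on $\mathbb P^1_\Omega$ the bundles
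\begin{equation}
\mathcal B_j=\bigoplus_le_l\otimes\cE_{-j,j}\subset\cH,\qquad j\ge r .
\end{equation}
Moving the factor $z^s$ of \eqref{uniform} across the tensor product and using Proposition \ref{Lommel}, we obtain
\begin{equation}\label{exact}
H^0(\mathcal B_j)\subset\partial\cH .
\end{equation}

The block $\ell\subset\hat V_\infty$ is stable under $T$. It maps isomorphically onto $\cF$, where $T$ raises the degree by one. So each element of $\ell$ lies in the completed stalk at infinity of some $\cE_{-j,j}$. Accordingly, each element of the $\partial$-stable space $\tilde\ell=\bigoplus_le_l\otimes\ell\subset\hat\cH_\infty$ lies in the completed stalk of some $\mathcal B_j$.

Choose a subsheaf $\mathcal G\subset\mathcal B_r$ of full rank with $\partial\hat{\mathcal G}_p\subset\hat{\mathcal B}_{r,p}$ for all $p$. It suffices to impose zeros of high order at finitely many points. We claim that $\tilde\ell$ maps onto
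\begin{equation}
H^1(\mathcal G)=\Big(\bigoplus_p\hat\cH_p/\hat{\mathcal G}_p\Big)\Big/\cH .
\end{equation}
If not, Serre duality gives a non-zero element of $\cH^\vee$ orthogonal to $\tilde\ell$. One of its components is a non-zero element of $V^\vee$, over $\Omega(z)$, orthogonal to $\ell$. But such elements form a proper submodule of a simple module. This proves the claim.

Now let $\omega\in\cH$ satisfy $\omega=\partial\eta_p$ with $\eta_p\in\hat\cH_p$ for every $p$. We may take $\eta_p\in\hat{\mathcal G}_p$ for almost all $p$. By the claim there is $\eta\in\cH$ with $\eta_p-\eta\in\hat{\mathcal G}_p$ for finite $p$ and $\eta_\infty-\eta\in\hat{\mathcal G}_\infty+\tilde\ell$. Then $\omega-\partial\eta$ is a global section of some $\mathcal B_j$, and \eqref{exact} shows that $\omega\in\partial\cH$. We have proved:

\begin{prop}\label{vanish}
$H^1_{\rm mid}(\cH)=0$.
\end{prop}

\subsection{Computation of the index}

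Extend $T$ to an automorphism of $\bar k$. An element with a finite orbit lies in $\C$, because its minimal polynomial over $k$ has periodic coefficients. Since $TV=V$, the shift permutes the finitely many singular points and exponential parts of $V$. They are therefore independent of $\nu$, and $\irr_p\cH=\irr_p\End V$ for all $p$.

The blocks that do not move are defined over $\C$ and are the same for $V$ and $V_\mu$. The algebraic closures of $\C(\mu)$ and $\C(\nu)$ meet in $\C$, so the moving blocks contribute nothing to $h^0(\hat\cH_p)$. Hence $\delta_p(\cH)-\delta_p(\End V)=h^0(\End\hat V_p^{\rm mov})$, where $\hat V^{\rm mov}_p$ is the sum of the moving blocks at $p$. Proposition \ref{vanish} and \eqref{EP} give $\sum_p\delta_p(\cH)=2r^2$. Therefore
\begin{equation}
\rig V=\sum_ph^0(\End\hat V_p^{\rm mov}).
\end{equation}
The right side is at least the number of moving blocks. The residue theorem for $\det V$ shows that the sum of all exponents, with multiplicities, is a rational number. So $\ell$ is not the only moving block. As $\rig V\le2$, there are exactly two and $\rig V=2$. This proves Theorem \ref{rigid}.

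\begin{rem}
By \cite{Ar2}, an irreducible rigid module is obtained from a module of rank one by M\"obius maps, Fourier--Laplace transforms and tensor products with modules of rank one. This now applies to every core. For instance, the equation of ${}_{p+1}F_q(-n,a_1,\dots,a_p;b_1,\dots,b_q;z)$ is linear in $n$ and in $z$, and $z\partial$ acts on these polynomials as $n(1-T^{-1})$. They are thus bispectral, and they show that the rank is unbounded.
\end{rem}

\section{Classification of the bispectral biorthogonal rational functions}\label{s4}

\subsection{The four families}

The following is the usual non-degenerate setting of \cite{IM}, \cite{Zh}, in a M\"obius invariant form.

\begin{defi}
An \emph{$R_{II}$ system} is a sequence of rational functions $\psi_0=1,\psi_1,\psi_2,\dots$ with three properties. The polar divisor of $\psi_n$ on the sphere is $\alpha_1+\dots+\alpha_n$, for a sequence of not necessarily distinct points $\alpha_j$. The functions $\psi_n$ and $\psi_{n+1}$ have no common zero. For each $n\ge1$, the functions $\psi_{n-1},\psi_n,\psi_{n+1}$ obey a non-trivial linear relation whose coefficients are polynomials of degree at most one.
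\end{defi}

This includes orthogonal polynomials and the non-degenerate Laurent biorthogonal and $R_I$ polynomials. Two sequences are \emph{equivalent} if, for large $n$, they differ by a M\"obius map, a fixed rational factor, a shift of the index and non-zero normalization constants. Equivalence preserves the existence of a differential GEVP.

Let $\varepsilon\in\{0,1\}$. We consider linear functionals on $\C[z]$ if $\varepsilon=0$ and on $\C[z,z^{-1}]$ if $\varepsilon=1$. Such a functional $\cU_0$ is \emph{classical} if, for all $p$,
\begin{equation}\label{Pearson}
\cU_0\big((\pi p)'+\tau p\big)=0,
\end{equation}
where $\pi\ne0$ and $\tau$ are polynomials with $\deg\pi\le2$ and $\deg\tau\le1$, and $\pi(0)=0$ if $\varepsilon=1$. The associated weight solves $\pi w'=\tau w$. A simple zero $c$ of $\pi$, with $c\ne0$ if $\varepsilon=1$, is \emph{admissible} if the exponent $\tau(c)/\pi'(c)$ is a non-negative integer. A functional is \emph{of Krall type} if it is a finite sum
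\begin{equation}\label{Kralltype}
\cU(p)=\cU_0(p)+\sum_{c\ \rm admissible}\ \sum_j m_{c,j}\,p^{(j)}(c),\qquad m_{c,j}\in\C,
\end{equation}
with $\cU_0$ classical, and if $\sum_{j\ge0}\cU(z^j)z^{-j-1}$ is not a rational function. We say that $(P_n)$ \emph{belongs to} $\cU$ if, for large $n$, the monic polynomial $P_n$ of degree $n$ spans the space of polynomials $p$ of degree at most $n$ with
\begin{equation}\label{orth}
\cU(z^{j-\varepsilon n}p)=0,\qquad0\le j<n .
\end{equation}

A power series $H=\sum h_jx^j$ is \emph{hypergeometric} if, for large $j$, $h_j\neq0$ and $h_{j+1}/h_j$ is a rational function of $j$. The \emph{$m$-th Pad\'e row} of a power series $H$ consists, for large $n$, of coprime polynomials $N_n,A_n$ with
\begin{equation}\label{Pade}
\deg N_n\le n,\qquad\deg A_n=m,\qquad A_nH-N_n=O(x^{n+m+1}).
\end{equation}

\begin{thm}\label{list}
An $R_{II}$ system satisfies a differential GEVP if and only if it is equivalent to one of the following sequences.
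\begin{enumerate}
\item[\rm(I)] The orthogonal polynomials belonging to a functional of Krall type with $\varepsilon=0$.
\item[\rm(II)] The Laurent biorthogonal polynomials belonging to a functional of Krall type with $\varepsilon=1$.
\item[\rm(III)] $EN_n+SA_n$, where $H$ is hypergeometric.
\item[\rm(IV)] $x^{-n}(EN_n+SA_n)$, where $EH+S$ has a rational logarithmic derivative, and either $m=0$ or $H$ is hypergeometric.
\end{enumerate}
In {\rm(III)} and {\rm(IV)}, $(N_n,A_n)$ is the $m$-th Pad\'e row of $H$, and $E\ne0$ and $S$ are fixed polynomials.
\end{thm}

Family (I) consists of the Hermite, Bessel, Laguerre and Jacobi polynomials, with masses in the last two cases. Family (II) consists of the Askey polynomials, with masses at $z=1$ when $\alpha+\beta\in\{0,1,2,\dots\}$, and of their confluent forms with weights $z^\gamma e^{z}$ and $z^\gamma e^{1/z}$. The families are not claimed to be disjoint. Necessity is proved in the next three subsections and sufficiency in the last.

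\subsection{Reduction to polynomials}

Let an $R_{II}$ system satisfy \eqref{GEVP}, where $L$ and $M$ may be taken with polynomial coefficients. A finite pole of $\psi_n$ is a zero of the leading coefficient of $M-\lambda_nL$. Hence the $\alpha_j$ take finitely many values. Move to $\infty$ a value that is taken infinitely often. By Proposition \ref{wave}, for large $n$ we have $\lambda_{n+1}\ne\lambda_n$ if and only if $\alpha_{n+1}=\infty$. The same would be true of any other value taken infinitely often, so there is none.

After removing a fixed denominator we are left with monic polynomials $P_n$ of degree $n$, consecutive ones being coprime. Comparing degrees, the recurrence becomes
\begin{equation}\label{rec}
P_{n+1}=(z-b_n)P_n-(u_nz+v_n)P_{n-1},\qquad u_nz+v_n\ne0 .
\end{equation}
From now on all statements about sequences refer to large $n$. There are two cases.
\begin{enumerate}
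\item[(A)] The series $\Phi$, $zT^{-1}\Phi$, $T^{-1}\Phi$ are independent over $k$. By Cramer's rule $b_n,u_n,v_n$ are then the values of elements $b,u,v$ of $k$, and $\Phi$ satisfies \eqref{rec}.
\item[(B)] They are dependent, that is, $\Phi=(z-c)T^{-1}\Phi$ with $c\in k$.
\end{enumerate}
By Proposition \ref{core}, $V\subset k(z)\cA\Phi$. So $r\le2$, and $r=1$ in case (B).

\subsection{Rank two}

Here we are in case (A), and $\Phi,T^{-1}\Phi$ form a basis of $V$. The element $e=\Phi\wedge T^{-1}\Phi$ satisfies $Te=(uz+v)e$ and $\partial e=\sigma e$ with $\sigma\in k(z)$. Therefore
\begin{equation}\label{trace}
T\sigma-\sigma=u/(uz+v).
\end{equation}
If $u\neq0$ and $-v/u$ were not constant, summing residues over its $T$-orbit would give $0=1$. After a translation and a renaming, the recurrence is thus
\begin{equation}\label{rec2}
y_{n+1}=(z-b_n)y_n-u_nz^\varepsilon y_{n-1},\qquad u_n\ne0,\quad\varepsilon\in\{0,1\}.
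\end{equation}
For $\varepsilon=1$, coprimality gives $P_n(0)\ne0$. The operator $\mathsf R$ of \eqref{rec2} generates the annihilator of $\Phi$ in $k(z)[T^{\pm1}]$.

\subsubsection{The connection}

\begin{prop}\label{bounded}
The recurrence \eqref{rec2} has no non-zero solution in polynomials of bounded degree.
\end{prop}

Indeed, the coefficients of such a solution $y$ obey a finite linear system of recurrences over $k$, so $ay=0$ for some $0\ne a\in\cA$. By Proposition \ref{core}, $\Phi=Ca\Phi$ for some $C\in k(z)[T^{\pm1}]$. Then $1-Ca$ is a left multiple of $\mathsf R$, and $y=0$.

Write $\partial\Phi=B\Phi$ with $B\in k(z)+k(z)T^{-1}$, and let $\nabla=\partial-B$. The difference operator $\partial\mathsf R-\mathsf R\nabla$ kills $\Phi$, so it is a left multiple of $\mathsf R$. Hence $\nabla$ maps solutions of \eqref{rec2} to solutions.

In particular, $\nabla P$ becomes a polynomial solution $y$ after multiplication by a fixed polynomial, and $\deg y_n-n\to-\infty$. If $\deg y_{n+1}>\deg y_n$ for one $n$, then \eqref{rec2} makes the degree grow at every later step. So the degrees are bounded, and Proposition \ref{bounded} gives $\nabla P=0$.

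\subsubsection{The functional}

By B\'ezout's identity there is a polynomial solution $Q$ of \eqref{rec2} with $\deg Q_n<n$ and
\begin{equation}\label{Cas}
P_nQ_{n+1}-P_{n+1}Q_n=\kappa_nz^{\varepsilon n},\qquad\kappa_n=u_n\kappa_{n-1}\ne0 .
\end{equation}
The fractions $Q_n/P_n$ converge to a series $F\in z^{-1}\C[[z^{-1}]]$, and
\begin{equation}\label{R}
R_n:=FP_n-Q_n=P_n\sum_{l\ge n}\frac{\kappa_lz^{\varepsilon l}}{P_lP_{l+1}}=\kappa_nz^{\varepsilon n-n-1}(1+\cdots).
\end{equation}
By Proposition \ref{bounded}, $F$ is not rational. If $\varepsilon=1$, the fractions also converge to some $F_0\in\C[[z]]$, with $F_0P_n-Q_n=O(z^n)$. Define $\cU$ by
\begin{equation}\label{moments}
F=\sum_{j\ge0}\cU(z^j)z^{-j-1},\qquad F_0=-\sum_{j<0}\cU(z^j)z^{-j-1}\quad(\text{if }\varepsilon=1).
\end{equation}
For $\deg p\le n$, the conditions \eqref{orth} say that there is a polynomial $q$ with
\begin{equation}\label{approx}
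Fp-q=O(z^{\varepsilon n-n-1})\ \text{ at }\infty,\qquad F_0p-q=O(z^n)\ \text{ at }0\quad(\text{if }\varepsilon=1).
\end{equation}
In that case $pQ_n-qP_n$ has degree less than $\varepsilon n$ and is divisible by $z^{\varepsilon n}$, so it vanishes. Since $P_n$ and $Q_n$ are coprime, $(P_n)$ belongs to $\cU$.

The rational solutions of \eqref{rec2} form a differential module $\mathcal C$ over $\C(z)$, with basis $P,Q$ and
\begin{equation}
\nabla P=0,\qquad\nabla Q=fQ+gP,\qquad f,g\in\C(z).
\end{equation}
We have $\nabla R-fR=(F'-fF-g)P$, and the degree of the left side is bounded above. Hence
\begin{equation}\label{ODE}
F'=fF+g,\qquad\nabla R=fR .
\end{equation}
Comparing orders at $0$ shows in the same way that $F_0'=fF_0+g$.

\subsubsection{Local conditions}

Let $c\in\C$, with $c\ne0$ if $\varepsilon=1$, and put $t=z-c$. For a non-zero solution $y$ of \eqref{rec2} in $\C((t))$, the number $\ord y=\min(\ord y_n,\ord y_{n+1})$ is independent of $n$.

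\begin{prop}\label{local}
If $y,\tilde y$ are non-zero solutions in $\C((t))$ with $\nabla y=0$ and $\nabla\tilde y=f\tilde y$, then $\ord y+\ord\tilde y\ge0$.
\end{prop}

We begin by identifying $\Phi^*$. For any solution $\tilde y$ put
\begin{equation}
\tilde y^{\,\sharp}_n=\tilde y_n/\kappa_n\quad(\varepsilon=0),\qquad
\tilde y^{\,\sharp}_n=(z^{-n}\tilde y_n-z^{-n-1}\tilde y_{n+1})/\kappa_n\quad(\varepsilon=1).
\end{equation}
Then $\Res R^\sharp_nP_m=\delta_{nm}$. For $m\le n$ this is clear from $R_n^\sharp=z^{-n-1}(1+\cdots)$. For $m>n$, note that $R_jP_m-R_mP_j$ is a polynomial divisible by $z^{\varepsilon j}$ when $j\le m$. So $\kappa_nR_n^\sharp P_m$ differs by a polynomial from $R_mP_n$ if $\varepsilon=0$, and from $R_m(z^{-n}P_n-z^{-n-1}P_{n+1})$ if $\varepsilon=1$. Both are $O(z^{-2})$. Comparison with \eqref{dual} shows that $\Phi^*$ interpolates $R^\sharp_n$.

By \eqref{R}, $z^{-\varepsilon n}R_n/\kappa_n$ is interpolated by some $\Psi\in\cF^*$. By \eqref{rec2} and \eqref{ODE}, the span of $\Psi$ and $T^{-1}\Psi$ is a differential module containing $\Phi^*$. It therefore equals $V^*$, and Proposition \ref{Lommel} gives $\Phi^*_\mu\otimes\Phi=\partial\eta$ with $\eta\in\cH$. In the bases just described, this amounts to four identities in $\C(\mu,\nu,z)$ involving only the coordinates of $\eta$ and the coefficients of $\mathsf R$, $\nabla$ and $\nabla-f$. They can be specialized at all large integers $(\mu,\nu)=(m,n)$ outside a plane algebraic curve. For those pairs $\tilde y_m^{\,\sharp}\,y_n$ is a derivative in $\C((t))$, so
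\begin{equation}\label{nores}
\Res_c\ \tilde y_m^{\,\sharp}\,y_n=0 .
\end{equation}

Next, $\min(\ord\tilde y^{\,\sharp}_m,\ord\tilde y^{\,\sharp}_{m+1})=\ord\tilde y$. For $\varepsilon=1$ this uses the fact that the matrix from $(\tilde y_m,\tilde y_{m+1})$ to $(z\tilde y_m-\tilde y_{m+1},z\tilde y_{m+1}-\tilde y_{m+2})$ has determinant $z(b_{m+1}+u_{m+1})$. Here $b+u\ne0$, since otherwise $1-uT^{-1}$ would kill the non-zero series $(T-z)\Phi$.

Finally, for all $s$ and $n_1$, the series $t^{-\ord y}y_n$ with $n\ge n_1$ span $\C[[t]]/(t^s)$. If not, there is $\varrho\in\C((t))$ such that $\varrho y$ has negative order but $\Res_c\varrho y_n=0$ for all $n\geq n_1$. On series without residue, taking the polar part commutes with multiplication by $z$. So the polar parts of the $\varrho y_n$ form a non-zero solution of \eqref{rec2}. After multiplication by a power of $t$, this contradicts Proposition \ref{bounded}.

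Suppose now that $s=-\ord y-\ord\tilde y>0$. Choose finitely many large $n$ that give a spanning set modulo $t^s$, with no line $\nu=n$ contained in the exceptional curve. Then choose $m$ large with $\ord\tilde y_m^{\,\sharp}=\ord\tilde y$. Some combination of the products $\tilde y^{\,\sharp}_my_n$ has polar part $1/t$, against \eqref{nores}. This proves Proposition \ref{local}.

Let $w\ne0$ and $G$ denote solutions in $\C((t))$, when they exist, of $w'=fw$ and $G'=fG+g$. Apply the proposition to the pairs $(P,wP)$, $(P,GP-Q)$ and $((GP-Q)/w,GP-Q)$. In view of \eqref{Cas} we obtain in turn:
\begin{equation}\label{abc}
\ord w\ge0;\qquad\ord G\ge0;\qquad\ord w=0\ \text{ if both $w$ and $G$ exist.}
\end{equation}
Both exist exactly when $\hat{\mathcal C}_c$ is trivial.

\subsubsection{The count}

Let $\Sigma$ be the finite set of the points $c$ as above at which $\hat{\mathcal C}_c$ is not trivial. Let $r_p$ be the irregularity of $\partial-f$ at $p$, so that $\irr_p\End\mathcal C=2r_p$. A formal module of rank two has at most two independent endomorphisms, unless it is a sum of two isomorphic modules. As $\nabla P=0$, it follows that $\delta_c(\End\mathcal C)\ge2+2r_c$ for $c\in\Sigma$.

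The module $\mathcal C$ is dual to the specialization of $V$ at any large $n$. By Appendix \ref{spec}, $\delta_c(\End V)\ge2+2r_c$ for $c\in\Sigma$, and $\irr_p\End V=2r_p$ for $p=0,\infty$. We also have $\delta_\infty(\End V)\ge2+2r_\infty$, because $\ell$ has multiplicity one. If $\varepsilon=1$, \eqref{trace} shows that $V$ has a moving block at $0$. By Theorem \ref{rigid} it is the only one there, so $\delta_0(\End V)\ge2+2r_0$. Rigidity means that $\sum_p\delta_p(\End V)=6$. Hence
\begin{equation}\label{count}
\deg\pi+r_\infty\le2,\qquad\text{where}\quad\pi=z^{\varepsilon(1+r_0)}\prod_{c\in\Sigma}(z-c)^{1+r_c}.
\end{equation}

By \eqref{abc}, $f$ and $g$ are regular away from the zeros of $\pi$. So $\tau=\pi f$ is a polynomial, and $\deg\tau\le1$ by \eqref{count}. Let $c\in\Sigma$. If $w$ does not exist in $\C((t))$, then $\partial-f$ is bijective on $\C((t))$. In that case $G$ exists, and \eqref{abc} shows that $\pi g$ is regular at $c$. If $w$ exists, \eqref{abc} shows that $c$ is admissible, with exponent $a=\ord w\ge0$. Since $(\partial-f)t^{-j}=-(j+a)t^{-j-1}+\cdots$, there is then a polar part $S_c$ at $c$ such that $g-S_c'+fS_c$ has at most a simple pole there.

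Put $S=\sum_cS_c$. Then $\pi(F-S)'-\tau(F-S)$ is a polynomial if $\varepsilon=0$. If $\varepsilon=1$ it is a Laurent polynomial, and the same one is obtained from $F_0$. This says that the functional $\cU_0$ defined by $F-S$ and $F_0-S$ satisfies \eqref{Pearson}. The term $S$ contributes the masses in \eqref{Kralltype}. So $\cU$ is of Krall type, and we are in (I) or (II).

\subsection{Rank one}

By Theorem \ref{rigid}, the second moving block now sits at a point of $\C$, which we translate to $0$. Consider the logarithmic derivative of a generator of $V$. Its polynomial part and its polar terms of order at least two are independent of $\nu$. Its residue is constant at each non-zero point of $\C$, and is an integer at each point of $\bar k\setminus\C$. The exponent at infinity then forces the residue at $0$ to be $\nu$ plus a constant. Removing the integer residues by a factor in $k(z)$, we find
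\begin{equation}\label{rankone}
V=k(z)\,z^\nu\xi(z),\qquad\xi\in\C((z^{-1})),\quad\xi'/\xi\in\C(z).
\end{equation}

\subsubsection{A solution of bounded degree}

In case (B), write $\Phi=\rho z^\nu\xi$ with $\rho\in k(z)$. Then $z\rho=(z-c)T^{-1}\rho$, and the orders at $0$ give $c=0$. So we may assume that $\Phi=z^\nu\xi$. The polynomials $E_n=P_{n+1}-zP_n$ satisfy $\deg E_n-n\to-\infty$, and \eqref{rec} reads
\begin{equation}
E_n-u_nE_{n-1}=-(b_n+u_n)P_n-v_nP_{n-1}.
\end{equation}
Hence $v_n=0$ and $b_n+u_n=0$, and $z^n$ solves the recurrence.

In case (A), $V$ is a subquotient of the two-dimensional difference module defined by \eqref{rec}. If $v\ne0$, that module has a lattice at $z=0$ stable under $T^{\pm1}$, and so does every subquotient. This is impossible for \eqref{rankone}, so again $v=0$. If $\Phi\in V$, the recurrence has a solution $z^n\rho(n,z)$ with $0\ne\rho\in k(z)$. If $\Phi\notin V$, then $T$ multiplies $\Phi\wedge T^{-1}\Phi$ by $uz$, so $k(z)\cA\Phi/V$ has a generator that $T$ multiplies by $u$. The image of $\Phi$ in this quotient gives a solution $g_n\rho(n,z)$, with $g_{n+1}=u_ng_n$ and $0\ne\rho\in k(z)$.

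Put $Y_n(x)=P_n(x)$ if $\Phi\notin V$, and $Y_n(x)=x^nP_n(1/x)$ if $\Phi\in V$. In all cases $Y_n$ has degree $n$ and solves a recurrence
\begin{equation}\label{rec3}
y_{n+1}=s_n(x)y_n-u_nx\,y_{n-1},\qquad\deg s_n\le1,
\end{equation}
which has a second solution $A_n$. In case (B), $A_n=1$. In case (A), $A_n=g_nA(n,x)$ with $A\in k(x)$ and $g_{n+1}/g_n$ rational in $n$.

The function $A$ has no pole in $\bar k\setminus\C$, since the last pole along a $T$-orbit would violate \eqref{rec3}. After multiplication by an element of $\C(x)$, it is a polynomial over $k$, of degree $m$ say, with no zero in $\C$. Then $A_n(0)\ne0$. Moreover $A_n$ and $A_{n+1}$ are coprime, because a common zero would persist for all later indices.

\subsubsection{The Pad\'e row}

Comparing degrees in the Casoratian of $Y$ and $A$, we get
\begin{equation}
Y_{n+1}A_n-Y_nA_{n+1}=\kappa_nx^{n-d+m+1}E(x),\qquad\kappa_n=u_n\kappa_{n-1}\neq0,
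\end{equation}
where $E$ is a fixed polynomial of degree $d$ with $E(0)\neq0$. B\'ezout's identity at one large index gives a polynomial solution $N$ of \eqref{rec3} with $\deg N_n\le n-d$ and $N_{n+1}A_n-N_nA_{n+1}=\kappa_nx^{n-d+m+1}$. The Casoratian of $Y-EN$ and $A$ vanishes, so $Y_n=EN_n+SA_n$ with a fixed polynomial $S$. The fractions $N_n/A_n$ are in lowest terms and converge to a power series $H$ with
\begin{equation}\label{remainder}
A_nH-N_n=\frac{\kappa_n}{A_{n+1}(0)}\,x^{n-d+m+1}+\cdots .
\end{equation}
After a shift of the index by $d$, they form the $m$-th Pad\'e row of $H$.

In case (A), \eqref{remainder} gives the following property $(*_m)$. There is $A\in k[x]$ of degree at most $m$ such that, in $A(n,x)H$, the coefficients of $x^{n+1},\dots,x^{n+m}$ vanish and that of $x^{n+m+1}$ is a non-zero hypergeometric term. For $m\ge1$, $(*_m)$ implies $(*_{m-1})$. If $A(\nu,0)=0$, take $A/x$. Otherwise normalize $A(\nu,0)=1$ and take $(A-TA)/x$. Property $(*_0)$ says that $H$ is hypergeometric. In case (B) we have $m=0$.

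If $\Phi\notin V$ we are therefore in (III). If $\Phi\in V$, then $Y_n/A_n$ converges to $EH+S$, while the interpolation by $\Phi=\rho z^\nu\xi$ shows that this limit is a rational multiple of $\xi(1/x)$. So we are in (IV).

\subsection{The converse}

Let $\mathcal S$ be the $\cD$-module of sequences of rational functions, modulo those that eventually vanish. The field $k$ acts on it through the values at $\nu=n$. In the $\bD$-vector space $\bD\otimes_\cD\mathcal S$, a sequence is zero exactly when it eventually stays in a finite-dimensional space of functions. We call such sequences negligible.

Suppose that a $\bD$-line is stable under a non-constant $\lambda\in k$. It is then stable under $\C(\lambda)$. Every linearly independent sequence $\psi$ on it satisfies $M\psi_n=\lambda(n)L\psi_n$ for some $L\ne0$ and $M$ in $\cD$. These operators are independent, since $M=cL$ would give $L\psi_n=0$. It is thus enough to place each family, suitably normalized, on such a line.

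If $H$ is hypergeometric, the equations \eqref{Pade} for $A_n$, divided by $h_n$, have coefficients in $k$. Their solution is unique up to a factor, so we may take $A_n\in k[x]$. If $m=0$ we take $A_n=1$. Let $\theta=x\,d/dx$, and let $[\,\cdot\,]_n$ denote truncation at degree $n$.

For (III), the line of $(x^n)$ is stable under $k$, since $\theta x^n=nx^n$. Choose non-zero polynomials $p,q$ with $q(j+1)h_{j+1}=p(j)h_j$ for all $j\ge-1$, where $h_{-1}=0$. Then
\begin{equation}
\big(q(\theta)-xp(\theta)\big)[H]_n/h_n=-p(n)x^{n+1},
\end{equation}
so $[H]_n/h_n$ lies on that line. So does $(N_n-A_n[H]_n)/h_n\in x^nk[x]$. As $SA_n/h_n$ is negligible, $(EN_n+SA_n)/h_n$ lies on the line.

For (IV), let $G=EH+S$ satisfy $p\,\theta G=qG$ with polynomials $p\ne0$ and $q$ in $x$. Put $y_n=x^{-n}[G]_n$. The sequence $p\,(\theta+n)y_n-qy_n$ consists of polynomials of bounded degree, so the line of $y$ is stable under $k$. The sequence $x^{-n}(EN_n+SA_n)$ differs from $A_ny_n$ by a negligible one, and so lies on this line.

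For (I) and (II), write $\pi=\pi_2z^2+\pi_1z+\pi_0$ and $\tau=\tau_1z+\tau_0$, and set
\begin{equation}
\mathcal M=\pi\partial^2+(\pi'+\tau)\partial,\qquad
\mathcal L=1\ \ (\varepsilon=0),\qquad\mathcal L=\frac{\pi}{z}\,\partial+\pi_2+\tau_1\ \ (\varepsilon=1).
\end{equation}
For $\varepsilon=1$, $\pi=z(z-1)$ and $\tau=\alpha z+\beta$, these are the operators \eqref{meta}. Suppose first that there are no masses. By \eqref{Pearson}, $\mathcal M$ is symmetric for $\cU_0$. It does not raise degrees, so for $\varepsilon=0$ each $P_n$ is an eigenfunction. For $\varepsilon=1$, the polynomial $(\mathcal M-n\mathcal L)P_n$ has degree less than $n$. The adjoint with respect to $\cU_0$ acts by
\begin{equation}\label{adj}
(\mathcal M-n\mathcal L)^\dagger z^s=s\big(\pi_2(s+n+1)+\tau_1\big)z^s+(s+n)(\pi_1s+\tau_0)z^{s-1},
\end{equation}
and so preserves the span of $z^{-1},\dots,z^{-n}$. Hence $(\mathcal M-n\mathcal L)P_n$ satisfies \eqref{orth} and must vanish.

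When masses are present, Appendix \ref{masses} shows that $\cU_0$ has its own polynomials $P_n^0$, with eigenvalues $\lambda(n)$, and that a non-zero multiple of $P_n$ equals $X(\lambda(n))P_n^0$ for some $X\in\C(\lambda)\otimes\cD$. It thus lies on the line of $P^0$, which is stable under $\lambda$. This completes the proof of Theorem \ref{list}.

\begin{rem}
Ordinary orthogonal polynomials have $u_n=0$ in \eqref{rec}, which excludes rank one. They therefore fall in {\rm(I)}. For $L=1$ this gives another proof that only classical functionals with endpoint masses solve Krall's problem; compare \cite{CS}. Askey weights with a point mass at $z=1$ appear in \cite{TZ} and \cite{BM}; the latter gives third order equations whose coefficients depend on the degree.
\end{rem}

\section{Conclusion}\label{s5}

Bispectrality in the GEVP sense forces rigidity, for all orders and all bandwidths. For three-term recurrences this reduces the classification to the single inequality \eqref{count}, whose solutions are the Jacobi and Askey weights and their confluent forms. In rank two, the operators of the meta-Jacobi algebra and their confluent versions therefore account for every solution, however high its order.

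Two questions are left open. Theorem \ref{rigid} is a necessary condition, and we have not determined which rigid modules of rank at least three are cores. We have also treated only differential operators in the variable. Proposition \ref{Lommel} rests on integration by parts, and one may ask whether summation by parts leads to a similar rigidity statement on the grids of the $q$-Askey scheme and on elliptic grids.

\appendix

\section{Specialization of the local invariants}\label{spec}

Let $N$ be a differential module over $k(z)$, let $p\in\mathbb P^1(\C)$, and let $N_n$ be the specialization at $\nu=n$ in a fixed basis. We show that for all large $n$
\begin{equation}
\irr_pN_n=\irr_pN,\qquad\delta_p(N_n)\le\delta_p(N).
\end{equation}
A cyclic vector turns the equation for horizontal sections into a scalar one. Its operator is a finite sum $\sum_{j\ge0}t^jK_j(\nu,t\,d/dt)$, with polynomial $K_j$ and $K_0\ne0$. For large $n$ the reduction specializes and the Newton polygon is unchanged. This gives the equality.

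Moreover $K_0(n,i)\ne0$ for all but finitely many $i$. So the coefficients of any solution in $k((t))$ have poles of bounded order at $\nu=n$. The solutions that are regular at $\nu=n$ thus form a lattice of full rank over the local ring of $k$ at $n$. A basis of this lattice specializes to independent solutions, since a combination vanishing at $\nu=n$ can be divided by $\nu-n$. Hence $h^0$ does not drop, which gives the inequality.

\section{Point masses}\label{masses}

Let $\cU$ be of Krall type with at least one mass. Its series \eqref{moments} are $F=F^0+S$ and $F_0=F_0^0+S$, where the superscript refers to $\cU_0$ and $S$ is a sum of polar parts at admissible points. Put $f=\tau/\pi$.

\subsection{The classical part}

After an affine change of variable, linear if $\varepsilon=1$, the weight is $z^ae^{\tau_1z}$ or $z^a(1-z)^b$. In the first case $\tau_1=0$ would give $\cU_0=0$. In the second, the moments satisfy $(j+a+b+2)m_{j+1}=(j+a+1)m_j$. Then $F^0$ is rational if $\varepsilon=0$ and the other exponent is a negative integer, or if $\varepsilon=1$ and $a\in\mathbb Z$. These cases are excluded by definition.

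So $\cU_0$ is a regular Laguerre, Jacobi or Askey functional. It has polynomials $P_n^0$, with numerators $Q_n^0$ as in \eqref{approx}. They are killed by $\mathcal O=\mathcal M-\lambda(n)\mathcal L$ for a non-constant polynomial $\lambda$. By \eqref{Pearson}, $F^0$ and $F^0_0$ solve
\begin{equation}\label{inh}
\pi G'-\tau G=\kappa
\end{equation}
with a constant $\kappa$, and $\kappa\ne0$ because $F^0$ is not a multiple of $w$. At an admissible point $c$ there is a solution $G=\gamma w\log t+G_c$, with $G_c$ regular and $\gamma=\kappa\Res_c(\pi w)^{-1}$. Up to a non-zero factor, this residue is $1$ in the Laguerre case, and $(b+1)_a$ or $(a+1)_b$ in the other two. Hence $\gamma\ne0$.

For any solution $G$ of \eqref{inh} put $R^0=GP_n^0-Q_n^0$. Then $\mathcal O(R^0/w)=0$. Indeed $w\mathcal O(R^0/w)$ is a rational function independent of $G$, so we may take $G=F^0$. Its residue against $z^s$ is $\Res(R^0\,\mathcal O^\dagger z^s)$. This vanishes for $s<0$ by degree. For $s\ge0$ it equals $\cU_0(P_n^0\,\mathcal O^\dagger z^s)=0$; when $\varepsilon=1$ we use \eqref{adj} and $\cU_0(z^{-1}P^0_n)=0$. By Abel's formula, the Wronskian of $P_n^0$ and $R^0/w$ is $\omega_nz^{\varepsilon n}/(\pi w)$. The logarithm shows that $\omega_n\ne0$.

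\subsection{A first order intertwiner}

Let $\mathcal X$ be the finite-dimensional space of operators $X=A+B\pi\partial$, where $A=O(1)$ and $B=O(z^{-1})$ at infinity and the finite poles of $A,B\in\C(z)$ are bounded by those of $S$. For $X\in\mathcal X$ define
\begin{equation}\label{pq}
p=XP_n^0,\qquad q=(G+S)p-wX(R^0/w).
\end{equation}
By \eqref{inh}, $p$ and $q$ are rational, independent of $G$, and regular away from the mass points. The operator $wXw^{-1}=A-B\tau+B\pi\partial$ does not raise degrees at infinity, and for $\varepsilon=1$ it does not lower orders at $0$. So $\deg p\le n$ and \eqref{approx} holds. Hence $p$ is a multiple of $P_n$ as soon as $p$ and $q$ are regular at the mass points. This multiple is non-zero if $X\ne0$: otherwise \eqref{approx} gives $q=0$, and $X$ would kill two independent functions.

Conversely, let $(p,q)$ be the pair in \eqref{approx} with $p=P_n$, and put $R=(G+S)p-q$. Solving \eqref{pq} by Cramer's rule gives
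\begin{equation}
\omega_nz^{\varepsilon n}B=P_n^0R-pR^0,\qquad
\omega_nz^{\varepsilon n}A=p\,(\pi\partial-\tau)R^0-R\,\pi\partial P_n^0 .
\end{equation}
The function $G$ cancels, so the finite poles of the right sides are bounded by those of $S$. Taking $G=F^0$ at infinity, and $G=F^0_0$ at $0$ if $\varepsilon=1$, shows that $X\in\mathcal X$. The regularity conditions therefore have a non-zero solution in $\mathcal X$ for every large $n$.

\subsection{Dependence on the eigenvalue}

It remains to see that these conditions involve $n$ only through $\lambda$. At a mass point $c$ of exponent $a$, the operator $\mathcal O$ has exponents $0$ and $-a$. The method of Frobenius gives solutions $y_1=1+O(t)$ and $C(\lambda)y_1\log t+y_2$, where $C$ and the Laurent coefficients of $y_1,y_2$ are polynomials in $\lambda$. At $\lambda=\lambda(n)$ we have $P_n^0=P_n^0(c)y_1$, and $C\ne0$ because $\gamma\ne0$. Hence
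\begin{equation}
R^0/w=P^0_n(c)\,\gamma\,\big(y_1\log t+y_2/C\big)+\text{const}\cdot y_1 .
\end{equation}
The last term changes $q$ by a multiple of $wp$, which is regular when $p$ is. The conditions at $c$ are thus that
\begin{equation}
Xy_1\qquad\text{and}\qquad(G_c+S)Xy_1-\gamma w\big(B\pi y_1/t+Xy_2/C\big)
\end{equation}
have no pole. These are finitely many linear equations on $\mathcal X$ with coefficients in $\C(\lambda)$. They have a non-zero solution for infinitely many values of $\lambda$, and so they have a non-zero solution $X(\lambda)$ over $\C(\lambda)$. For large $n$, $X(\lambda(n))P_n^0$ is then a non-zero multiple of $P_n$, as required.

\end{document}
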